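\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cspa}{\overline{span}}

\begin{document}

\title[Ultragraph algebras as full corners of graph algebras]
{A short proof of the Morita equivalence theorem for graph algebras,
Exel-Laca algebras, and ultragraph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Katsura, Muhly, Sims, and Tomforde
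that every ultragraph algebra $C^*(\G)$ is a full corner of a graph algebra,
so that graph algebras, Exel-Laca algebras, and ultragraph algebras represent
the same Morita equivalence classes. The vertices of our graph are sets of
vertices of $\G$, and its edges are those of $\G$ together with edges that cut
each set in two. We identify its $C^*$-algebra with an algebra of matrices
over $C^*(\G)$, in which the required corner can be read off.
\end{abstract}

\maketitle

\section{Introduction}

The algebras that Cuntz and Krieger \cite{CK} attached to finite
$\{0,1\}$-matrices have two well-known extensions to infinite sets of
generators. Reading the matrix as a directed graph leads to graph algebras
\cite{KPR, FLR}, while letting the matrix itself be infinite leads to
Exel-Laca algebras \cite{EL}. The two classes differ; for instance, some
Exel-Laca algebras are not graph algebras \cite{RS}. Tomforde \cite{Tom}
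placed both inside the class of ultragraph algebras by allowing the range of
an edge to be a set of vertices. It follows from \cite{FLR} that passing to
Morita equivalence classes makes every graph algebra an Exel-Laca algebra, and
this left the opposite direction.

\vskip2ex
\noindent\textsc{Question:} Does the Morita equivalence class of an Exel-Laca
algebra, or more generally of an ultragraph algebra, always contain a graph
algebra?
\vskip2ex

Katsura, Muhly, Sims, and Tomforde showed that it does
\cite[Theorems~5.22 and~5.23]{KMST2}. From an ultragraph $\G$ they build a
graph $E$ by adjoining to the vertices of $\G$ a forest of binary words, which
encode infinite Boolean combinations of ranges of edges. An auxiliary function
with finite fibers attaches vertices of $\G$ to the forest, and each edge of
$\G$ is replaced by a finite family of edges. They then analyze the paths of
$E$, construct an Exel-Laca $\G$-family inside $C^*(E)$, and show that it
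generates a full corner. Firrisa \cite{Fir} used the same graph for Leavitt
path algebras. Kula, Spielberg, and Wysocza\'nski \cite{KSW} recently gave a
more economical graph for certain matrices arising from rooted trees, noting
how complicated the general construction becomes in examples. We know of no
other proof of the general theorem.

In this paper we simplify the proof in two ways. First, we take \emph{every}
nonempty set in the ring generated by the singletons and the ranges as a
vertex. An edge of $\G$ is then already an ordinary edge, from $\{s(e)\}$ to
$r(e)$, and we need only add two edges from each set that is not a singleton
to the two pieces of a partition of it. Second, we reverse the direction of
the homomorphism, mapping $C^*(E)$ into $C^*(\G)\otimes\K$. Each edge is sent
to a matrix with a single entry, so the relations to be checked are immediate,
and the range is found by one short induction. No analysis of the path space
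is needed. Injectivity comes from the standard uniqueness theorem for graph
algebras \cite{Szy}, which takes the place of the uniqueness theorem for
ultragraph algebras used in \cite{KMST2}. Our graph has more vertices than
that of \cite{KMST2}, and we do not revisit the applications to real rank and
ideals given there.

The idea of adding vertices for Boolean combinations of ranges, with extra
edges to record how they decompose, comes from \cite{KMST2}, and is akin to
Drinen's treatment of Bratteli diagrams as graphs \cite{Dri}. Tensoring
generators with matrix units is familiar from the stabilization of graph
algebras (see \cite{AT}), and the use of \cite{Szy} to prove injectivity is
also common practice (see \cite{AR}). We use no result of \cite{KMST2}.

Section~\ref{sec:prelim} fixes notation and states the results that we quote.
Section~\ref{sec:graph} defines the graph $E$ and works out an example. In
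Section~\ref{sec:matrices} we identify $C^*(E)$ with an algebra of matrices
over $C^*(\G)$, and in Section~\ref{sec:corner} we deduce the main theorems.

\section{Preliminaries}\label{sec:prelim}

An \emph{ultragraph} $\G=(G^0,\G^1,r,s)$ has countable sets $G^0\neq\emptyset$
of vertices and $\G^1$ of edges; each edge $e$ has a source $s(e)\in G^0$ and
a nonempty range $r(e)\subset G^0$. A \emph{ring} of sets is a nonempty
collection closed under $\cup$, $\cap$, and $\setminus$, and its \emph{atoms}
are its minimal nonempty members. We write $\G^0$ for the countable ring
generated by the singletons in $G^0$ and the ranges $r(e)$.

\begin{definition}\label{def:ultra}
The \emph{ultragraph algebra} $C^*(\G)$ is universal for projections $p_A$
($A\in\G^0$) and partial isometries $s_e$ ($e\in\G^1$) with mutually
orthogonal ranges, subject to
\begin{enumerate}
\item $p_\emptyset=0$, $p_Ap_B=p_{A\cap B}$, and
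      $p_{A\cup B}=p_A+p_B-p_{A\cap B}$;
\item $s_e^*s_e=p_{r(e)}$ and $s_es_e^*\le p_{\{s(e)\}}$;
\item $p_{\{v\}}=\sum_{s(e)=v}s_es_e^*$ if $0<|s^{-1}(v)|<\infty$.
\end{enumerate}
\end{definition}

Each $p_{\{v\}}$ is nonzero \cite[Theorem~2.11]{Tom}, so $p_A\ne0$ for
$A\ne\emptyset$. For $z\in\T$, universality provides the \emph{gauge
automorphism} $\gamma_z$, which fixes each $p_A$ and sends $s_e$ to $zs_e$.

\begin{remark}
We follow \cite{KMST1, KST} in indexing the projections by a ring. The
original definition \cite{Tom} uses only unions and intersections, and gives
the same algebra, because a family satisfying (1) on a lattice of sets
containing $\emptyset$ extends uniquely to the ring it generates. Indeed, let
$\chi$ be a character of $C^*(p_{L_1},\dots,p_{L_n})$, let $A$ be the
intersection of the $L_j$ with $\chi(p_{L_j})=1$, and let $B$ be the union of
the others. Then $\chi(p_A)=1$ and $\chi(p_B)=0$, so there is
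$v\in A\setminus B$, and $\chi(p_{L_j})=1_{L_j}(v)$ for all $j$. Hence
$1_L\mapsto p_L$ extends to a $*$-homomorphism on the span of the $1_L$, and
this span contains the indicator function of every set in the ring.
\end{remark}

For a countable directed graph $E=(E^0,E^1,r_E,s_E)$, a \emph{Cuntz-Krieger
$E$-family} consists of mutually orthogonal projections $q_x$ ($x\in E^0$) and
partial isometries $t_f$ ($f\in E^1$) such that $t_f^*t_f=q_{r_E(f)}$ and, for
each $x$, the $t_ft_f^*$ with $s_E(f)=x$ are mutually orthogonal
subprojections of $q_x$, with sum $q_x$ if $0<|s_E^{-1}(x)|<\infty$. The
\emph{graph algebra} $C^*(E)$ is generated by a universal such family. A
\emph{cycle without exit} is a sequence of edges $f_1\cdots f_k$, $k\ge1$,
with $r_E(f_j)=s_E(f_{j+1})$ for all $j$ modulo $k$, such that the vertices
$s_E(f_j)$ are distinct and emit one edge each.

\begin{theorem}[{Szyma\'nski \cite[Theorem~1.2]{Szy}}]\label{thm:unique}
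A $*$-homomorphism $\pi$ from $C^*(E)$ to a $C^*$-algebra is injective
provided that $\pi(q_x)\neq0$ for all $x\in E^0$ and the spectrum of
$\pi(t_{f_1}\cdots t_{f_k})$ contains $\T$ for every cycle $f_1\cdots f_k$
without exit.
\end{theorem}

Exel-Laca algebras $\mathcal{O}_M$ are taken for countably indexed
$\{0,1\}$-matrices $M$ with no zero row. The following facts, all earlier than
\cite{KMST2}, give the previously known inclusions among the three classes. We
use them only after the full corner theorem has been proved.
\begin{enumerate}
\item[(a)] Regarding a graph as an ultragraph with singleton ranges does not
change its $C^*$-algebra \cite[Proposition~3.1]{Tom}.
\item[(b)] Up to isomorphism, the Exel-Laca algebras are exactly the algebras
of ultragraphs in which $0<|s^{-1}(v)|<\infty$ for every vertex $v$. For $M$
indexed by $I$, one has $\mathcal{O}_M\cong C^*(\G_M)$, where $\G_M$ has
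vertex set and edge set $I$, with $s(i)=i$ and $r(i)=\{j:M(i,j)=1\}$
\cite[Theorem~4.5 and Remark~4.6]{Tom}.
\item[(c)] Every graph algebra is isomorphic to a full corner of the algebra
of a graph in which $0<|s_E^{-1}(x)|<\infty$ for every vertex $x$
\cite[Theorem~2.11]{DT}.
\end{enumerate}

\section{A directed graph whose vertices are sets}\label{sec:graph}

Fix an ultragraph $\G$. Since finitely many sets generate a finite ring, we
may also fix finite rings $\F_1\subset\F_2\subset\cdots$ with union $\G^0$.

Every $A\in\G^0$ with at least two points is a disjoint union of two nonempty
members of $\G^0$, for instance a singleton and the rest. Take the
\emph{least} $n$ for which this can be done with members of $\F_n$, and fix
such a decomposition
\[
A=A_0\sqcup A_1,\qquad A_0,A_1\in\F_n\setminus\{\emptyset\}.
\]
The minimality of $n$ ensures that, for every $N$,
\begin{equation}\label{eq:split}
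\text{if $A\in\F_N\setminus\{\emptyset\}$ is not an atom of $\F_N$, then
$A_0,A_1\in\F_N$.}
\end{equation}
Indeed, such an $A$ has a nonempty proper subset $B\in\F_N$, and the
decomposition $A=B\sqcup(A\setminus B)$ shows that $n\le N$.

\begin{definition}\label{def:E}
Let $E$ be the countable graph with vertex set
$E^0:=\G^0\setminus\{\emptyset\}$ and the following edges:
\begin{itemize}
\item for each $e\in\G^1$, an edge $e$ from $\{s(e)\}$ to $r(e)$;
\item for each $A\in E^0$ with at least two points and each $i\in\{0,1\}$, an
edge $(A,i)$ from $A$ to $A_i$.
\end{itemize}
\end{definition}

Thus a singleton $\{v\}$ emits the same edges in $E$ as $v$ does in $\G$, and
every other vertex emits exactly two edges.

\begin{example}
Let $M$ be the matrix over $\N=\{1,2,\dots\}$ whose nonzero entries are
$M(1,n)=M(n+1,n)=1$ for $n\in\N$, and let $\G=\G_M$. Then $\G^0$ consists of
the finite and the cofinite subsets of $\N$. Let $\F_n$ be generated by
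$\N,\{1\},\dots,\{n\}$, and put $L_n:=\{n,n+1,\dots\}$. The set $L_n$ first
decomposes in $\F_n$, as $\{n\}\sqcup L_{n+1}$. The part of $E$ that can be
reached from the singletons is therefore
\[
\begin{array}{ccccccc}
L_1&\longrightarrow&L_2&\longrightarrow&L_3&\longrightarrow&\cdots\\[2pt]
\big\uparrow\big\downarrow&&\big\downarrow&&\big\downarrow&&\\[2pt]
\{1\}&\longleftarrow&\{2\}&\longleftarrow&\{3\}&\longleftarrow&\cdots
\end{array}
\]
The arrows leaving the bottom row are the edges of $\G$. The proof of
Theorem~\ref{thm:corner} will give
$\mathcal{O}_M\cong q_{L_1}C^*(E)q_{L_1}$.
\end{example}

\section{The graph algebra as an algebra of matrices}\label{sec:matrices}

Let $\K$ denote the compact operators on $\ell^2(E^0)$, with matrix units
$\theta_{A,B}$. We will show that $C^*(E)$ is isomorphic to the
$C^*$-subalgebra
\[
\B:=\cspa\{p_Axp_B\otimes\theta_{A,B}: A,B\in E^0,\ x\in C^*(\G)\}
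\]
of $C^*(\G)\otimes\K$. Define elements of $\B$ by
\[
P_A:=p_A\otimes\theta_{A,A},\qquad
T_e:=s_e\otimes\theta_{\{s(e)\},r(e)},\qquad
T_{(A,i)}:=p_{A_i}\otimes\theta_{A,A_i}.
\]

\begin{proposition}\label{prop:inj}
There is an injective $*$-homomorphism $\pi\colon C^*(E)\to\B$ with
$\pi(q_A)=P_A$ and $\pi(t_f)=T_f$ for $A\in E^0$ and $f\in E^1$.
\end{proposition}

\begin{proof}
The $P_A$ are mutually orthogonal nonzero projections, and
$T_f^*T_f=P_{r_E(f)}$ for both kinds of edge. Moreover
\[
T_eT_e^*=s_es_e^*\otimes\theta_{\{s(e)\},\{s(e)\}}
\quad\text{and}\quad
T_{(A,i)}T_{(A,i)}^*=p_{A_i}\otimes\theta_{A,A}.
\]
So the Cuntz-Krieger relations at a singleton are those of
Definition~\ref{def:ultra}, and at any other vertex $A$ they say that $p_A$ is
the orthogonal sum of $p_{A_0}$ and $p_{A_1}$. Hence $\pi$ exists.

Let $f_1\cdots f_k$ be a cycle without exit and let $A=s_E(f_1)$. Its vertices
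emit one edge each, so they are singletons and all $f_j$ lie in $\G^1$. Thus
\[
u:=T_{f_1}\cdots T_{f_k}=s_{f_1}\cdots s_{f_k}\otimes\theta_{A,A}.
\]
The Cuntz-Krieger relations give $u^*u=uu^*=P_A\neq0$, so the spectrum of $u$
meets $\T$. It is invariant under rotations, because
$(\gamma_z\otimes\id)(u)=z^ku$ for $z\in\T$. It therefore contains $\T$, and
Theorem~\ref{thm:unique} applies.
\end{proof}

For $A,B\in E^0$, put $W_{A,B}:=p_Ap_B\otimes\theta_{A,B}$, so that
$W_{A,B}^*=W_{B,A}$. These elements let us move entries between rows and
columns.

\begin{lemma}\label{lem:W}
Every $W_{A,B}$ lies in the range of $\pi$.
\end{lemma}

\begin{proof}
Fix $N$. We treat $A,B\in\F_N\setminus\{\emptyset\}$ by induction on
$\ell(A)+\ell(B)$, where $\ell(A)$ is the number of members of $\F_N$
contained in $A$. If $A$ and $B$ are both atoms of $\F_N$, they are equal or
disjoint, and $W_{A,B}$ is $P_A$ or $0$. Otherwise, taking adjoints if
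necessary, we may assume that $A$ is not an atom of $\F_N$. By
\eqref{eq:split} we have $A_i\in\F_N$ and $\ell(A_i)<\ell(A)$ for $i=0,1$, so
\[
W_{A,B}=T_{(A,0)}W_{A_0,B}+T_{(A,1)}W_{A_1,B}
\]
lies in the range of $\pi$ by the inductive hypothesis.
\end{proof}

\begin{proposition}\label{prop:iso}
The map $\pi$ is an isomorphism of $C^*(E)$ onto $\B$.
\end{proposition}

\begin{proof}
Let $x=g_1\cdots g_k$, where each $g_j$ is one of the nonzero generators
$p_C$, $s_e$, $s_e^*$. For each $j$ there are $C_j,D_j\in E^0$ such that
$g_j=p_{C_j}g_jp_{D_j}$ and $X_j:=g_j\otimes\theta_{C_j,D_j}$ is the
corresponding element $P_C$, $T_e$, or $T_e^*$. For $A,B\in E^0$, the element
\[
p_Axp_B\otimes\theta_{A,B}
=W_{A,C_1}\,X_1\,W_{D_1,C_2}\,X_2\cdots X_k\,W_{D_k,B}
\]
lies in the range of $\pi$ by Lemma~\ref{lem:W}. Such words $x$ span a dense
subspace of $C^*(\G)$ and the range of $\pi$ is closed, so $\pi$ is onto.
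\end{proof}

\section{Full corners and Morita equivalence}\label{sec:corner}

To find $C^*(\G)$ inside $\B$, we keep only the rows and columns indexed by a
partition of $G^0$. Let $U_n$ be the largest member of $\F_n$, and let
$R\subset E^0$ consist of the nonempty sets among
$U_1,\,U_2\setminus U_1,\,U_3\setminus U_2,\dots$. The members of $R$ are
pairwise disjoint, and each is contained in $U_n$ or disjoint from it. Writing
$R_n$ for the finite set of those contained in $U_n$, we have
$p_{U_n}=\sum_{C\in R_n}p_C$. As for any set of vertices of a graph, the sum
\[
Q:=\sum_{C\in R}q_C
\]
converges strictly to a projection in the multiplier algebra of $C^*(E)$; see
\cite[Lemma~2.10]{Rae}.

\begin{theorem}\label{thm:corner}
Let $\G$ be any ultragraph, and let $E$ and $Q$ be as above. Then $C^*(\G)$ is
isomorphic to $QC^*(E)Q$, and this corner is full. In particular, $C^*(\G)$ is
Morita equivalent to $C^*(E)$.
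\end{theorem}

\begin{proof}
By Proposition~\ref{prop:iso}, $\pi$ carries $QC^*(E)Q$ isomorphically onto
the closed span of the spaces
\[
P_C\B P_D=p_CC^*(\G)p_D\otimes\theta_{C,D}\qquad(C,D\in R).
\]
For $x\in p_{U_n}C^*(\G)p_{U_n}$, let
\[
\psi(x):=\sum_{C,D\in R}p_Cxp_D\otimes\theta_{C,D}.
\]
Only terms with $C,D\in R_n$ can be nonzero. This is the usual decomposition
of $x$ as a matrix with respect to the orthogonal sum
$p_{U_n}=\sum_{C\in R_n}p_C$, so $\psi$ is an isomorphism of
$p_{U_n}C^*(\G)p_{U_n}$ onto $\sum_{C,D\in R_n}P_C\B P_D$. The algebras
$p_{U_n}C^*(\G)p_{U_n}$ increase with $n$, and their union is dense in
$C^*(\G)$ because it contains every generator. Being isometric on this union,
$\psi$ extends to an isomorphism of $C^*(\G)$ onto $\pi(QC^*(E)Q)$.

For fullness, let $A\in E^0$ and choose $n$ with $A\subset U_n$. Then
\[
P_A=\sum_{C\in R_n}p_{A\cap C}\otimes\theta_{A,A}
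=\sum_{C\in R_n}W_{A,C}P_CW_{C,A}.
\]
So the ideal of $C^*(E)$ generated by the corner contains every $q_A$, and is
therefore all of $C^*(E)$.
\end{proof}

\begin{theorem}\label{thm:classes}
Graph algebras, Exel-Laca algebras, and ultragraph algebras represent the same
Morita equivalence classes of $C^*$-algebras.
\end{theorem}

\begin{proof}
An Exel-Laca algebra is an ultragraph algebra by fact (b) of
Section~\ref{sec:prelim}. An ultragraph algebra is Morita equivalent to a
graph algebra by Theorem~\ref{thm:corner}. By (c), a graph algebra is Morita
equivalent to the algebra of a graph with no sinks and no infinite emitters,
and this is an Exel-Laca algebra by (a) and (b).
\end{proof}

\begin{remark}
The embedding $\pi^{-1}\circ\psi$ is equivariant in the same sense as the one
in \cite[Proposition~5.16]{KMST2}. Since
$\psi\circ\gamma_z=(\gamma_z\otimes\id)\circ\psi$, it intertwines $\gamma_z$
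with the automorphism of $C^*(E)$ that multiplies $t_e$ by $z$ for $e\in\G^1$
and fixes the other generators.
\end{remark}

\begin{remark}
For an Exel-Laca algebra $\mathcal{O}_M$, the graph can be written down from
the matrix. Its vertices are the nonempty sets in the ring generated by the
singletons and the supports of the rows of $M$. Each $\{i\}$ emits one edge,
to the support of row $i$, and each larger set emits two. Thus
$\mathcal{O}_M$ is a full corner of the algebra of a graph in which every
vertex emits one or two edges.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} G.~Abrams and M.~Tomforde, \emph{Isomorphism and Morita
equivalence of graph algebras}, Trans. Amer. Math. Soc. \textbf{363} (2011),
3733--3767.

\bibitem{AR} S.~E.~Arklint and E.~Ruiz, \emph{Corners of Cuntz-Krieger
algebras}, Trans. Amer. Math. Soc. \textbf{367} (2015), 7595--7612.

\bibitem{CK} J.~Cuntz and W.~Krieger, \emph{A class of $C^*$-algebras and
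topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{Dri} D.~Drinen, \emph{Viewing AF-algebras as graph algebras}, Proc.
Amer. Math. Soc. \textbf{128} (2000), 1991--2000.

\bibitem{DT} D.~Drinen and M.~Tomforde, \emph{The $C^*$-algebras of arbitrary
graphs}, Rocky Mountain J. Math. \textbf{35} (2005), 105--135.

\bibitem{EL} R.~Exel and M.~Laca, \emph{Cuntz-Krieger algebras for infinite
matrices}, J. Reine Angew. Math. \textbf{512} (1999), 119--172.

\bibitem{Fir} M.~M.~Firrisa, \emph{Morita equivalence of graph and ultragraph
Leavitt path algebras}, Ph.D. thesis, Dartmouth College, 2020,
arXiv:2006.06521.

\bibitem{FLR} N.~J.~Fowler, M.~Laca, and I.~Raeburn, \emph{The $C^*$-algebras
of infinite graphs}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2319--2327.

\bibitem{KMST1} T.~Katsura, P.~S.~Muhly, A.~Sims, and M.~Tomforde,
\emph{Ultragraph $C^*$-algebras via topological quivers}, Studia Math.
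\textbf{187} (2008), 137--155.

\bibitem{KMST2} T.~Katsura, P.~S.~Muhly, A.~Sims, and M.~Tomforde, \emph{Graph
algebras, Exel-Laca algebras, and ultragraph algebras coincide up to Morita
equivalence}, J. Reine Angew. Math. \textbf{640} (2010), 135--165. Statement
numbers refer to arXiv:0809.0164.

\bibitem{KST} T.~Katsura, A.~Sims, and M.~Tomforde, \emph{Realizations of
AF-algebras as graph algebras, Exel-Laca algebras, and ultragraph algebras},
J. Funct. Anal. \textbf{257} (2009), 1589--1620.

\bibitem{KSW} A.~Kula, J.~Spielberg, and J.~Wysocza\'nski, \emph{Graph
algebras related to Boolean-antimonotone creators}, preprint, 2026,
arXiv:2612.07149.

\bibitem{KPR} A.~Kumjian, D.~Pask, and I.~Raeburn, \emph{Cuntz-Krieger
algebras of directed graphs}, Pacific J. Math. \textbf{184} (1998), 161--174.

\bibitem{Rae} I.~Raeburn, \emph{Graph algebras}, CBMS Regional Conference
Series in Mathematics, vol.~103, Amer. Math. Soc., Providence, RI, 2005.

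\bibitem{RS} I.~Raeburn and W.~Szyma\'nski, \emph{Cuntz-Krieger algebras of
infinite graphs and matrices}, Trans. Amer. Math. Soc. \textbf{356} (2004),
39--59.

\bibitem{Szy} W.~Szyma\'nski, \emph{General Cuntz-Krieger uniqueness theorem},
Internat. J. Math. \textbf{13} (2002), 549--555.

\bibitem{Tom} M.~Tomforde, \emph{A unified approach to Exel-Laca algebras and
$C^*$-algebras associated to graphs}, J. Operator Theory \textbf{50} (2003),
345--368.

\end{thebibliography}

\end{document}
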